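\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\I}{{\textstyle\int}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{A Gaussian proof of the Faber-Zagier relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diagonal of the universal curve is viewed as the covariance of a
formal Gaussian variable. The Faber-Zagier series is then the
expectation associated to a cubic potential. After the diagonal is
split into its three K\"unneth components, each Faber-Zagier relation
becomes a sum in which every term is zero. The result is a short proof
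of all the relations in the Chow ring of $\MM_g$. The geometric input
is the vanishing of $c_{g+1}$ for a bundle of rank $g$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Tautological classes}
Fix a genus $g\geq 2$. We work on the moduli stack $\MM_g$ of
nonsingular complex projective curves, with universal curve
$$\pi:\CC_g\rightarrow\MM_g\ .$$
All Chow rings have rational coefficients. The classes
$$\psi=c_1(\omega_\pi)\in A^1(\CC_g)\ ,\qquad
\kappa_r=\pi_*(\psi^{r+1})\in A^r(\MM_g)$$
were introduced by Mumford \cite{Mum}. In particular, $\kappa_0=2g-2$.
The $\kappa$ classes generate the {\em tautological ring}
$R^*(\MM_g)\subset A^*(\MM_g)$.

\subsection{Faber-Zagier relations}
The relations are built from two hypergeometric series,
$$A(t)=\sum_{i\geq 0}\frac{(6i)!}{(3i)!(2i)!}\,t^i\ ,\qquad
B(t)=\sum_{i\geq 0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i\ .$$
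Take a variable $p_k$ for each positive integer
$k\not\equiv 2 \bmod 3$. A monomial
$\pp^\sigma=\prod_i p_{\sigma_i}$ in these variables corresponds to a
partition $\sigma$ of size $|\sigma|=\sum_i\sigma_i$. Set
$$\Psi(t,\pp)=\Big(1+\sum_{k\geq 1}p_{3k}t^k\Big)A(t)
+\Big(\sum_{k\geq 0}p_{3k+1}t^k\Big)B(t)\ ,$$
and form $\gamma$ by inserting $\kappa$ classes in the logarithm:
$$\log\Psi=\sum_{\sigma,\,r}C_r(\sigma)\,t^r\pp^\sigma\ ,\qquad
\gamma=\sum_{\sigma,\,r}C_r(\sigma)\,\kappa_r\,t^r\pp^\sigma\ .$$

Our purpose is to give a new proof of the following result, which was
conjectured by Faber and Zagier and first proven by Pandharipande and
Pixton \cite[Theorem 1]{PP}.

\begin{Theorem}\label{main}
Let $\sigma$ be a partition, possibly empty, with no part congruent to
$2$ modulo $3$. If $g-1+|\sigma|<3r$ and
$g\equiv r+|\sigma|+1 \bmod 2$, then
$$\big[\exp(-\gamma)\big]_{t^r\pp^\sigma}=0\ \in R^r(\MM_g)\ .$$
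\end{Theorem}

The square brackets extract a coefficient. The two hypotheses together
say exactly that
\begin{equation}\label{odd}
3r-g-|\sigma|\ \text{ is a positive odd integer.}
\end{equation}

\subsection{Plan of the paper}
In Section \ref{theta}, we split the class of the diagonal as
$D=\epsilon_1+\epsilon_2+P$ and prove a vanishing for $P$. In Section
\ref{wick}, we write $\exp(-\gamma)$ as a Gaussian expectation with
covariance $D$. The splitting is substituted in Section \ref{split},
where Theorem \ref{main} follows from a count of weights. Beyond the
basic rules of intersection theory, we use only
Grothendieck-Riemann-Roch for a family of nonsingular curves and the
exponential formula for labelled graphs.

\subsection{History and related results}
The proof in \cite{PP} starts from virtual localization on the moduli
of stable quotients. The relations found there are brought to the
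Faber-Zagier form by several transformations, which rely on results of
Ionel \cite{Ion}. Pandharipande, Pixton, and Zvonkine \cite{PPZ} gave
a proof in cohomology from Witten's $3$-spin class and the
Givental-Teleman classification. Janda \cite{Jan} gave a proof in Chow
from the equivariant Gromov-Witten theory of $\mathbb{P}^1$. These
methods also extend the relations over the boundary of
$\overline{\MM}_g$, a question we do not consider. Our argument needs
no virtual class, localization formula, or cohomological field theory,
and it produces the relations directly in the form stated above.

The vanishing used here is the well-known relation $\theta^{g+1}=0$
for the theta divisor of the universal Jacobian. Morita \cite{Mo1}
used it to find relations in cohomology, and Randal-Williams \cite{RW}
gave the cohomological form of Proposition \ref{van}. In Chow, it is a
consequence of the work of Deninger and Murre \cite{DM}. We include a
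direct proof by a device taken from van der Geer and Kouvidakis
\cite{GK}: Riemann-Roch is applied to all the powers of a line bundle.

Yin \cite{Yin} observed by computation that relations from the Jacobian
appear to recover all the Faber-Zagier relations. The closest earlier
result is by Drummond-Cole and Tavakol \cite{DT}, who derived the case
$\sigma=\emptyset$, $g=3r-1$ from the Jacobian by counting trivalent
graphs. Relations from trivalent graphs go back to Morita \cite{Mo2}.

Several other ingredients are also known. The projector $P$ is
standard, see \cite{PTY}, and the contraction of graphs in Lemma
\ref{eta} is in the spirit of Kawazumi and Morita \cite{KM}. Products
of diagonals are pushed forward in \cite{Fab,RW}, and are organized by
the exponential formula in \cite{PP}. The connection of $A$ and $B$
with the Airy integral is surveyed in \cite{BJP}. The calculation of
Section \ref{split} was suggested by the integration over zero modes
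in Vafa's topological Landau-Ginzburg models \cite{Vafa}, and the role
of \eqref{odd} parallels the homogeneity argument of \cite{PPZ}. Our
contribution is the formula of Proposition \ref{form} for the full
series $\exp(-\gamma)$, together with its expansion into terms which
vanish separately.

\section{The theta relation}\label{theta}

\subsection{Diagonals}
Let $\pi^d:\CC_g^d\rightarrow\MM_g$ be the $d^{th}$ fiber power of
$\pi$, parameterizing curves with points $x_1,\ldots,x_d$. Pull-backs
from $\MM_g$ are omitted from the notation. For $\alpha\in A^*(\CC_g)$,
let $\alpha_i$ be the pull-back via $x_i$. For a symmetric class
$K\in A^1(\CC^2_g)$, let $K_{ij}$ be the pull-back via $(x_i,x_j)$.
We {\em allow} $i=j$. For the class $D\in A^1(\CC_g^2)$ of the
diagonal, the self-intersection formula reads
$$D_{ii}=-\psi_i\ .$$

The universal curve over $\CC_g^d$ is
$$\rho:\CC_g^{d+1}\rightarrow\CC_g^d\ ,$$
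with the additional point labelled $x_0$. We have
$\rho_*\alpha_0=\pi_*\alpha$. For $i\geq 1$, the class
$\rho_*(D_{0i}\,\beta)$ is the restriction of $\beta$ to the section
$x_0=x_i$.

The class
$$\epsilon=\frac{\psi}{\kappa_0}-\frac{\kappa_1}{2\kappa_0^2}
\ \in A^1(\CC_g)$$
is normalized so that
\begin{equation}\label{eps}
\pi_*1=0\ ,\qquad \pi_*\epsilon=1\ ,\qquad \pi_*(\epsilon^2)=0\ .
\end{equation}
Define
$$P=D-\epsilon_1-\epsilon_2\ \in A^1(\CC_g^2)\ .$$

\begin{Lemma}\label{proj}
For $1\leq i,j\leq d$, not necessarily distinct,
$$\rho_*P_{0j}=0\ ,\quad \rho_*(\epsilon_0P_{0j})=0\ ,\quad
\rho_*(P_{0i}P_{0j})=P_{ij}\ ,\quad \rho_*P_{00}=-2g\ .$$
\end{Lemma}

\begin{proof}
By \eqref{eps}, the first two classes are $1-1-0$ and
$\epsilon_j-0-\epsilon_j$. Hence
$\rho_*(P_{0i}P_{0j})=\rho_*(D_{0i}P_{0j})=P_{ij}$. Finally,
$P_{00}=-\psi_0-2\epsilon_0$ has degree $-2g$ on the fibers of $\rho$.
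\end{proof}

\subsection{Vanishing}

\begin{Proposition}\label{van}
In the polynomial ring $A^*(\CC_g^d)[u_1,\ldots,u_d]$, we have
$$\Big(\sum_{i,j=1}^d u_iu_jP_{ij}\Big)^{g+1}=0\ .$$
\end{Proposition}

\begin{proof}
It suffices to prove the vanishing for rational values of the $u_i$.
By homogeneity, we may rescale them so that the divisor class
$\xi=\sum_iu_iP_{0i}$ is the first Chern class of a line bundle $L$ on
$\CC_g^{d+1}$. By Lemma \ref{proj}, $L$ has degree $0$ on the fibers
of $\rho$, and
$$\rho_*(\xi^2)=\sum_{i,j}u_iu_jP_{ij}\ .$$
For every integer $k$, the line bundle $L^k\big((2g-1)D_{01}\big)$ has
degree $2g-1$ on the fibers. It therefore has no higher direct image,
and its direct image $\mathbb{V}_k$ is a bundle of rank $g$. By
Grothendieck-Riemann-Roch,
$$\ch(\mathbb{V}_k)=
\rho_*\Big(\exp\big(k\xi+(2g-1)D_{01}\big)\cdot\td(T_\rho)\Big)\ .$$
So $\ch_j(\mathbb{V}_k)$ is a polynomial in $k$ of degree at most
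$j+1$, and the $k^2$ coefficient of $\ch_1(\mathbb{V}_k)$ is
$\frac12\rho_*(\xi^2)$.

Expand $c_{g+1}(\mathbb{V}_k)$ by the formula
$c=\exp\big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_j\big)$. A monomial of
codimension $g+1$ with $\ell$ factors $\ch_j$ has degree at most
$g+1+\ell$ in $k$. Only the term $\ch_1^{g+1}/(g+1)!$ can reach degree
$2g+2$, so
$$\big[c_{g+1}(\mathbb{V}_k)\big]_{k^{2g+2}}
=\frac{\big(\rho_*(\xi^2)\big)^{g+1}}{2^{g+1}(g+1)!}\ .$$
Since $c_{g+1}(\mathbb{V}_k)=0$ for all $k$, the coefficient vanishes.
\end{proof}

\section{Wick form}\label{wick}

\subsection{Gaussian variables}\label{gauss}
Let $(K_{ij})$ be a symmetric matrix over a commutative $\Q$-algebra
$R$. The {\em Gaussian expectation with covariance} $(K_{ij})$ is the
$R$-linear map
$$\EE:R[\phi_1,\ldots,\phi_d]\rightarrow R$$
defined by the following identity of formal series in $u_1,\ldots,u_d$:
\begin{equation}\label{gen}
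\EE\Big[\exp\Big(\sum_iu_i\phi_i\Big)\Big]
=\exp\Big(\frac12\sum_{i,j}u_iu_jK_{ij}\Big)\ .
\end{equation}
Equivalently, $\EE$ is given by Wick's rule. To evaluate
$\EE[\phi_1^{k_1}\cdots\phi_d^{k_d}]$, attach $k_i$ labelled
half-edges to a vertex $i$, and sum over all pairings of the
half-edges. Each pairing forms a graph, and contributes the product of
$K_{ij}$ over its edges $ij$, loops included.

Two properties are immediate from \eqref{gen}. First, $R$-linear
combinations of Gaussian variables are Gaussian, with covariance
determined by bilinearity. Second, if the covariance is block diagonal,
the expectation may be taken one block at a time.

\subsection{Brackets}
For each $f\in A^*(\CC_g)[\phi]$, we introduce a formal symbol $\I f$.
The symbols commute and are $\Q$-linear in $f$. Given a symmetric class
$K\in A^1(\CC_g^2)$, define
$$\big\langle\,\I f_1\cdots\I f_d\,\big\rangle_K
=\pi^d_*\,\EE\big[f_1(\phi_1)\cdots f_d(\phi_d)\big]
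\ \in A^*(\MM_g)\ .$$
On the right, the coefficients of $f_i$ are pulled back via $x_i$, and
$\EE$ is taken over $R=A^*(\CC_g^d)$ with covariance $(K_{ij})$. The
right side is symmetric and multilinear in the $f_i$, so the bracket
extends linearly to all polynomials in the symbols. The bracket of $1$
is $1$.

Auxiliary variables are treated as scalars by $\I$ and by the bracket.
We will work with formal power series in $\pp$ and a further variable
$s$, always coefficient by coefficient.

\subsection{Connected graphs}
For $K=D$, the bracket reduces to an expectation in a single variable.
Let $h$ be an indeterminate, and let $\EE_h$ be the expectation in
$\phi$ with covariance $h$,
$$\EE_h[\phi^{2k}]=(2k-1)!!\,h^k\ ,\qquad \EE_h[\phi^{2k+1}]=0\ .$$

\begin{Lemma}\label{conn}
Let $V\in\Q[h,\phi][[s,\pp]]$ vanish at $s=\pp=0$. Then
$$W=h\log\EE_h\big[\exp(V/h)\big]$$
lies in $\Q[h][[s,\pp]]$. After setting $h=-\psi$ in $V$ and $W$,
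$$\big\langle\exp\I V\big\rangle_D=\exp(\pi_*W)\ .$$
\end{Lemma}

\begin{proof}
Write $V=\sum_{k\geq0}v_k(h)\phi^k$. Consider graphs $G$ as in Wick's
rule, with $d$ labelled vertices of arbitrary valences
$k_1,\ldots,k_d\geq 0$ and with $e$ edges. Then
\begin{align*}
\EE_h\big[\exp(V/h)\big]
&=\sum_G\frac1{d!}\ h^{e-d}\prod_{i=1}^dv_{k_i}(h)\ ,\\
\big\langle\exp\I V\big\rangle_D
&=\sum_G\frac1{d!}\ \pi^d_*\Big(\prod_{i=1}^dv_{k_i}(-\psi_i)
\prod_{\text{edges }ij}D_{ij}\Big)\ .
\end{align*}
Finitely many graphs contribute to each coefficient in $s$ and $\pp$.
In both sums, the factor following $\frac{1}{d!}$ is multiplicative
over the components of $G$. By the exponential formula, the logarithms
are the same sums restricted to connected graphs. In particular,
$$W=\sum_{G\text{ connected}}\frac1{d!}\
h^{e-d+1}\prod_{i=1}^dv_{k_i}(h)\ ,$$
where $e-d+1\geq0$.

For connected $G$, the product of $D_{ij}$ over the $d-1$ edges of a
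spanning tree is the class of the small diagonal
$\CC_g\subset\CC_g^d$. On the small diagonal, every $\psi_i$ restricts
to $\psi$, and each of the other $e-d+1$ edge classes restricts to
$-\psi$. The contribution of $G$ to the bracket is therefore
$$\frac1{d!}\ \pi_*\Big((-\psi)^{e-d+1}\prod_{i=1}^d
v_{k_i}(-\psi)\Big)\ ,$$
and the sum over connected $G$ is $\pi_*W$.
\end{proof}

\subsection{The cubic potential}
Let $z=s^2h/288$. Since $(6i-1)!!=(6i)!/(8^i(3i)!)$, we have
\begin{equation}\label{AA}
\EE_h\Big[\exp\Big(\frac{s\phi^3}{6h}\Big)\Big]
=\sum_{i\geq0}\frac{(6i-1)!!}{6^{2i}(2i)!}\,(s^2h)^i=A(z)\ .
\end{equation}
Similarly,
$$\EE_h\Big[s\phi\,\exp\Big(\frac{s\phi^3}{6h}\Big)\Big]
=\sum_{i\geq1}\frac{(6i-3)!!}{6^{2i-1}(2i-1)!}\,(s^2h)^i\ .$$
The $i^{th}$ term here is $\frac{12i}{6i-1}$ times the $i^{th}$ term
of \eqref{AA}. Subtracting, we find
\begin{equation}\label{BB}
\EE_h\Big[(s\phi-1)\exp\Big(\frac{s\phi^3}{6h}\Big)\Big]=B(z)\ .
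\end{equation}
Let
$$Q(z,x)=1+\sum_{k\geq1}p_{3k}z^k+x\sum_{k\geq0}p_{3k+1}z^k\ ,$$
and define the {\em potential}
$$V=\frac{s}{6}\,\phi^3+h\log Q(z,s\phi-1)\ .$$

\begin{Proposition}\label{form}
For $h=-\psi$ and $t=-s^2/288$, we have
$$\exp(-\gamma)=\big\langle\exp\I V\big\rangle_D\ .$$
\end{Proposition}

\begin{proof}
By \eqref{AA} and \eqref{BB},
$$\EE_h\big[\exp(V/h)\big]
=\EE_h\Big[Q(z,s\phi-1)\exp\Big(\frac{s\phi^3}{6h}\Big)\Big]
=\Psi(z,\pp)\ .$$
After the substitutions, $z=t\psi$. Lemma \ref{conn} applies with
\[\pi_*W=-\pi_*\big(\psi\log\Psi(t\psi,\pp)\big)=-\gamma\ .\qedhere\]
\end{proof}

We keep the substitutions $h=-\psi$ and $t=-s^2/288$ from now on.

\section{Splitting the diagonal}\label{split}

\subsection{Change of variables}
Let $a$ and $b$ be Gaussian variables with covariance matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Their
expectation is
\begin{equation}\label{ab}
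\EE_{a,b}[a^kb^l]=k!\,\delta_{kl}\ .
\end{equation}
Over $A^*(\CC^d_g)$, add a second block of Gaussian variables
$\eta_1,\ldots,\eta_d$ with covariance $(P_{ij})$. The combinations
$$\phi_i=a+b\epsilon_i+\eta_i$$
have covariance $\epsilon_i+\epsilon_j+P_{ij}=D_{ij}$. By the two
properties of Section \ref{gauss}, and since $\EE_{a,b}$ commutes with
$\pi^d_*$,
\begin{equation}\label{change}
\big\langle\exp\I V(\phi)\big\rangle_D
=\EE_{a,b}\Big[\big\langle\exp\I V(a+b\epsilon+\eta)\big\rangle_P\Big]\ .
\end{equation}
The variable of the bracket $\langle\ \rangle_P$ will always be called
$\eta$.

\subsection{The expectation in $\eta$}
Let $F$ be a product of symbols $\I\alpha\eta^k$ with
$\alpha\in A^*(\CC_g)$. The {\em degree} of $F$ is the sum of the
exponents $k$. If the degree is odd, then $\langle F\rangle_P=0$.

\begin{Lemma}\label{eta}
The bracket $\langle\ \rangle_P$ has the following properties.
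\begin{enumerate}
\item[(i)] A factor $\I\alpha$ with $\alpha\in A^*(\CC_g)$ may be
replaced by $\pi_*\alpha$. A factor $\I\eta$ or $\I\epsilon\eta$ may be
replaced by $0$.
\item[(ii)] If $F$ has degree $2n$, then, as series in $u$,
$$\Big\langle F\cdot\exp\Big(\frac u2\,\I\eta^2\Big)\Big\rangle_P
=(1-u)^{g-n}\,\langle F\rangle_P\ .$$
\item[(iii)] If $F$ has degree $2n$ with $n>g$, then
$\langle F\rangle_P=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), place the factor at the point $x_0$, apply Wick's rule, and
push forward first by $\rho$. If vertex $0$ has no half-edge, we
obtain $\rho_*\alpha_0=\pi_*\alpha$. In the other two cases, we obtain
$\rho_*P_{0j}$ or $\rho_*(\epsilon_0P_{0j})$ for some $j$, and both
vanish by Lemma \ref{proj}.

For (ii), first multiply $F$ by a single factor $\I\eta^2$ placed at
$x_0$. Every pairing for the product arises uniquely from a pairing
for $F$, either by joining the two new half-edges to each other, or by
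inserting vertex $0$ in one of the $n$ edges in one of two ways. Since
$\rho_*P_{00}=-2g$ and $\rho_*(P_{0i}P_{0j})=P_{ij}$,
$$\big\langle F\cdot\tfrac12\I\eta^2\big\rangle_P
=(n-g)\,\langle F\rangle_P\ .$$
Each such factor raises $n$ by $1$, so
$$\big\langle F\cdot\big(\tfrac12\I\eta^2\big)^k\big\rangle_P
=(n-g)(n-g+1)\cdots(n-g+k-1)\,\langle F\rangle_P\ .$$
The binomial series yields (ii).

By Proposition \ref{van}, the right side of \eqref{gen} for $K=P$ is a
polynomial of degree at most $2g$ in the $u_i$. Every monomial in the
$\eta_i$ of degree greater than $2g$ therefore has expectation $0$,
which proves (iii).
\end{proof}

\subsection{The expectation in $a$ and $b$}
Let $y=1-sa$. For integers $j\geq0$ and $m\in\mathbb{Z}$, define
$$J(j,m)=\EE_{a,b}\Big[\exp\Big(\frac{sa^2b}{2}\Big)\,b^j\,y^m\Big]
\ \in\Q[[s]]\ .$$

\begin{Lemma}\label{zero}
We have
$$J(j,m)=(-s)^j\,(m-1)(m-3)\cdots\big(m-(2j-1)\big)\ ,$$
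where the product is empty for $j=0$.
\end{Lemma}

\begin{proof}
Every nonconstant monomial of $\exp(sa^2b/2)\,y^m$ has higher degree
in $a$ than in $b$, so $J(0,m)=1$. By \eqref{ab}, we have
$\EE_{a,b}[(b-\partial_a)f]=0$ for every $f\in\Q[a,b][[s]]$. Since
$$(b-\partial_a)\Big(\exp\Big(\frac{sa^2b}{2}\Big)b^jy^{m-1}\Big)
=\exp\Big(\frac{sa^2b}{2}\Big)\Big(b^{j+1}y^m+s(m-1)\,b^jy^{m-2}\Big)\ ,$$
we obtain $J(j+1,m)=-s(m-1)\,J(j,m-2)$. The formula follows by
induction on $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\zeta=b\epsilon+\eta$. For $\phi=a+\zeta$, we have
$s\phi-1=s\zeta-y$, so
$$V(a+\zeta)=\frac s6\big(a^3+3a^2\zeta+3a\zeta^2\big)+U\ ,\qquad
U=\frac s6\,\zeta^3-\psi\log Q(t\psi,\,s\zeta-y)\ .$$
By \eqref{eps} and Lemma \ref{eta}(i), the symbols $\I1$, $\I\zeta$,
and $\I\zeta^2$ may be replaced in the bracket by $0$, $b$, and
$\I\eta^2$ respectively. Proposition \ref{form} and \eqref{change} then
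give
\begin{equation}\label{master}
\exp(-\gamma)=\EE_{a,b}\Big[\exp\Big(\frac{sa^2b}{2}\Big)\,
\Big\langle\exp\big(\I U\big)\cdot
\exp\Big(\frac{sa}{2}\,\I\eta^2\Big)\Big\rangle_P\,\Big]\ .
\end{equation}

The variable $a$ enters $U$ only through $y$. We expand $\exp(\I U)$
with $y$ as an independent variable, and assign the weights
$$\wt(s)=3\ ,\quad\wt(y)=2\ ,\quad\wt(b)=\wt(\eta)=-1\ ,\quad
\wt(p_k)=-2k\ .$$
Chow classes have weight $0$. Then $s\zeta^3$ has weight $0$, $t\psi$
has weight $6$, and $s\zeta-y$ has weight $2$. Hence
$Q(t\psi,s\zeta-y)$ and $U$ are homogeneous of weight $0$. It follows
that $\exp(\I U)$ is a sum of rational multiples of terms
$$s^N\,y^i\,b^j\,\pp^\sigma\,F\ ,\qquad N,i,j\geq0\ ,$$
of weight $0$, where $F$ is a product of symbols $\I\alpha\eta^k$. For
given $N$ and $\sigma$, there are finitely many terms. Those with $F$
of odd degree contribute nothing to \eqref{master}. If $F$ has degree
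$2n$, the weight condition is
\begin{equation}\label{weight}
3N+2i-j-2n=2|\sigma|\ .
\end{equation}
By Lemma \ref{eta}(ii) with $u=sa$, the term contributes
$s^N\pp^\sigma J(j,m)\langle F\rangle_P$ to \eqref{master}, where
$$m=g-n+i\ .$$
By Lemma \ref{zero}, the contribution equals
\begin{equation}\label{term}
(-1)^j\,s^{N+j}\,\pp^\sigma\cdot(m-1)(m-3)\cdots\big(m-(2j-1)\big)
\cdot\langle F\rangle_P\ .
\end{equation}

Since $t=-s^2/288$, the coefficient of $t^r\pp^\sigma$ in
$\exp(-\gamma)$ comes from the terms with $N+j=2r$. For these terms,
\eqref{weight} becomes
$$m=2j-(3r-g-|\sigma|)\ .$$
By hypothesis \eqref{odd}, $m$ is odd and $m\leq2j-1$. There are two
cases.
\begin{enumerate}
\item[$\bullet$] If $n>g$, then $\langle F\rangle_P=0$ by Lemma
\ref{eta}(iii).
\item[$\bullet$] If $n\leq g$, then $m=g-n+i\geq0$. So $j\geq1$, and
$m$ is one of the numbers $1,3,\ldots,2j-1$. The numerical factor in
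\eqref{term} is $0$.
\end{enumerate}
Every contribution vanishes, and therefore
$\big[\exp(-\gamma)\big]_{t^r\pp^\sigma}=0$. \qed

\subsection{An example}
Both cases already occur for $r=1$ and $\sigma=\emptyset$. The
corresponding term of $\exp(-\gamma)$ is
$-60\kappa_1t=\frac5{24}\kappa_1s^2$. There are two contributions
\eqref{term}, with $(N,j,n)$ equal to $(2,0,3)$ and $(1,1,1)$:
$$\frac5{24}\,\kappa_1
=\frac1{72}\,\big\langle(\I\eta^3)^2\big\rangle_P
-\frac{g-2}{2}\,\big\langle\I\epsilon\eta^2\big\rangle_P\ .$$
The identity can be checked in every genus from the direct evaluations
$$\big\langle(\I\eta^3)^2\big\rangle_P
=6\,\pi^2_*(P^3)=\frac{3(2g+1)}{g-1}\,\kappa_1\ ,\qquad
\big\langle\I\epsilon\eta^2\big\rangle_P=-\frac{\kappa_1}{4(g-1)}\ .$$
In genus $2$, the first contribution vanishes because $n=3>g$, and the
second because of its numerical factor. We recover $\kappa_1=0$ on
$\MM_2$.

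\end{document}
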